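# Interpolation in the symmetrized polydisc is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectral Nevanlinna–Pick problem is NP-hard already for $3\times3$ matrices, and that it is NP-hard to compute the Lempert function of the symmetrized polydisc.

## 1. Introduction

The symmetrized polydisc $G_n$ entered complex analysis through the spectral Nevanlinna–Pick problem. This problem asks when prescribed $n\times n$ matrices can be interpolated by a holomorphic function on the unit disc whose spectral radius is less than one. It is a basic case of $\mu$-synthesis, and the aim has long been a criterion that can be checked as effectively as Pick's (see [You]).

For two nodes and $n=2$ this aim was achieved. Agler and Young [Agl-You] and Costara [Cos 1] showed that the Lempert theorem holds in $G_2$, which gives a formula for its Lempert function. Pflug and Zwonek [Pfl-Zwo] found all complex geodesics of $G_2$, and raised the question of a similar description in $G_n$. The Lempert theorem has since been proved for other domains of $\mu$-synthesis in low dimension (see [Edi-Kos-Zwo], [Edi]).

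Much less is known in general. Bercovici, Foias and Tannenbaum [Ber-Foi-Tan] reduced the problem to a non-convex search over similarities. For $n=2$, Agler, Lykova and Young [Agl-Lyk-You] reduced it to a semidefinite program with a rank constraint. Necessary conditions for arbitrary $n$ are given in [Cos 2]. For $n\ge3$ the Lempert function of $G_n$ is not a distance [Nik-Pfl-Zwo 1], but this does not exclude an effective formula of some other kind.

We show that no effective general solution exists unless P $=$ NP. Interpolation in $G_n$ is NP-hard for every fixed $n\ge3$ (see Theorem 1). If $n$ is allowed to vary, two nodes suffice (see Theorem 2). The construction also gives a result independent of complexity theory: the set of solutions of an interpolation problem in $G_3$ can have exponentially many connected components (see Corollary 4).

NP-hardness is known for evaluating the structured singular value $\mu$ of large matrices ([Bra-You-Doy-Mor], [Tok-Özb]). Here $\mu$ is the spectral radius, which is easy to evaluate, so the difficulty comes from the interpolation. To our knowledge no hardness result was known in this setting. We use two familiar devices from complexity theory: encoding signs by a non-convex cost (cf. [Sah]), and encoding a subset sum by a degree condition on a polynomial (cf. [Gur-Var]).

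## 2. Basic notions and definitions in the theories of interpolation and complexity

Let $\mathbb D$ be the unit disc and $\mathbb H$ the upper half-plane. The *Lempert function* of a domain $\Omega$ is given by
$$\tanh\tilde k_\Omega(w,z)=\inf\{r\in[0,1):\ f(0)=w,\ f(r)=z\text{ for some }f\in\mathcal O(\mathbb D,\Omega)\}.$$

For a square matrix $Z$ put $\operatorname{Re}Z=(Z+Z^*)/2$ and $\operatorname{Im}Z=(Z-Z^*)/2i$. We write $\chi(Z)$ for its characteristic polynomial and $\varrho(Z)$ for its spectral radius. Passing to a triangular form, one sees that for $n\times n$ matrices
$$\operatorname{Im}Z\ge0\ \Longrightarrow\ \|Z\|\le2n\varrho(Z).\tag{1}$$

Given distinct nodes $\mu_a\in\mathbb H$ and matrices $Z_a$, the *Pick form* is
$$\mathcal P(v,v')=\sum_{a,b}\frac{\langle(Z_a-Z_b^*)v_b,v'_a\rangle}{\mu_a-\bar\mu_b},\qquad\mathcal P(v):=\mathcal P(v,v).$$
We write $ue_a$ for the family with the vector $u$ in place $a$ and zero elsewhere. By the matrix Pick theorem (see [Agl-McCar]), $\mathcal P\ge0$ if and only if there is a holomorphic $F$ on $\mathbb H$ with $\operatorname{Im}F\ge0$ and $F(\mu_a)=Z_a$ for all $a$.

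Let $\omega=\prod_{k=1}^K(z-x_k)$ have distinct zeros and let $\deg f\le K-1$. Lagrange's formula shows that
$$\deg f\le K-2\iff\sum_k f(x_k)/\omega'(x_k)=0.\tag{2}$$

All input numbers have rational real and imaginary parts, written in binary. An instance of PARTITION consists of positive integers $a_1,\dots,a_K$, $K\ge2$. A vector $\varepsilon\in\{\pm1\}^K$ is *balanced* if $\sum\varepsilon_ka_k=0$. Deciding whether a balanced vector exists is NP-complete [Gar-Joh].

We need a convention on sizes. Let $L$ be the length of the instance. A *constant* is a number between $2^{-\pi(L)}$ and $2^{\pi(L)}$, where $\pi$ is a polynomial independent of the instance. The symbol $O(x)$ denotes a quantity whose norm is at most a constant times $x$. For polynomials it refers to the coefficients. Our constants arise from a fixed number of operations such as taking determinants, dividing by monic polynomials and inverting Vandermonde or Cauchy matrices. Cramer's rule gives bounds of the stated form for all of them. A *small parameter* is a number $4^{-\pi(L)}$ with $\pi$ sufficiently large. Once fixed, it counts as a constant in estimates involving later parameters.

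## 3. Basic properties of the symmetrized polydisc and statement of results

We identify $G_n$ with the set of monic polynomials of degree $n$ having all zeros in $\mathbb D$, and we use the maximum norm on coefficients. *Data* consist of distinct $\lambda_1,\dots,\lambda_N\in\mathbb D$ and of $P_1,\dots,P_N\in G_n$. They are *solvable* if some $\varphi\in\mathcal O(\mathbb D,G_n)$ satisfies $\varphi(\lambda_j)=P_j$ for all $j$. They are *$\gamma$-solvable* if some such $\varphi$ satisfies $\|\varphi(\lambda_j)-P_j\|\le\gamma$ for all $j$.

**Theorem 1.** *Fix $n\ge3$. Deciding whether data in $G_n$ are solvable is NP-hard. More precisely, from an instance of PARTITION one can construct in polynomial time data in $G_n$ and a rational $\gamma>0$ such that:*

*(i) if a balanced vector exists, the data are solvable;*

*(ii) otherwise they are not even $\gamma$-solvable.*

**Theorem 2.** *Computing $\tilde k_{G_n}$, with $n$ part of the input, is NP-hard. More precisely, from an instance of PARTITION one can construct in polynomial time an integer $n$, points $P_1,P_2\in G_n$ and rationals $r,\gamma\in(0,1)$ such that:*

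*(i) if a balanced vector exists, then $\tanh\tilde k_{G_n}(P_1,P_2)\le r-\gamma$;*

*(ii) otherwise $\tanh\tilde k_{G_n}(P_1,P_2)\ge r$.*

For $n\times n$ matrices $W_j$ put
$$\varrho_*:=\inf\Big\{\sup_{\mathbb D}\varrho(F):\ F\text{ bounded and holomorphic},\ F(\lambda_j)=W_j\Big\}.$$

**Corollary 3.** *For every fixed $n\ge3$ the $n\times n$ spectral Nevanlinna–Pick problem is NP-hard. Unless P $=$ NP, no algorithm computes $\varrho_*$ to within $2^{-b}$ in time polynomial in $b$ and the length of the data.*

Indeed, let $W_j$ be the companion matrix of the polynomial $P_j$ from Theorem 1. In case (i), the companion matrix of a solution $\varphi$ solves the matrix problem, and $\varrho_*\le1$. If $\varrho_*<t:=1+\gamma/(n2^n)$, then $\chi(F/t)$ shows, for a suitable $F$, that the data are $\gamma$-solvable. Hence $\varrho_*\ge t$ in case (ii).

The next statement follows from the proof of Theorem 1. It rules out a continuous parametrization of all solutions by a convex set, such as Nevanlinna's in the classical problem.

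**Corollary 4.** *For every even $K\ge2$ there are data in $G_3$ with $3K+1$ nodes whose set of solutions, in the topology of locally uniform convergence, has at least $\binom K{K/2}$ connected components.*

The proofs use three tools. The first is essentially due to [Ber-Foi-Tan].

**Lemma 5.** *For every $\varphi\in\mathcal O(\mathbb D,G_n)$ there is a holomorphic matrix function $F$ on $\mathbb D$ with $\|F\|\le1$ and $\chi(F)=\varphi$.*

*Proof.* For $r<1$ let $C(\lambda)$ be the companion matrix of $\varphi(r\lambda)$. On the unit circle $H=\sum_{k\ge0}C^{*k}C^k$ is continuous, $H\ge I$ and $C^*HC\le H$. By the Wiener–Masani theorem [Wie-Mas], $H=S^*S$ with $S$ and $S^{-1}$ bounded and holomorphic in $\mathbb D$. Then $\|SCS^{-1}\|\le1$. Let $r\to1$ and apply Montel's theorem. ∎

We shall apply the Cayley transform $z\mapsto(z-i)/(z+i)$ both to the nodes and to the zeros. It preserves rationality of the coefficients, so we may work with nodes $\mu_a\in\mathbb H$ and polynomials $P_a$ with zeros in $\mathbb H$. If such data are solvable, Lemma 5 gives matrices $Z_a$ with $\chi(Z_a)=P_a$ and $\mathcal P\ge0$. Conversely, if such matrices have a positive definite Pick form, the data are solvable.

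The second tool is a theorem of Hanselka [Han], which extends the Helton–Vinnikov theorem.

*If $P\in\mathbb R[\lambda,z]$ is monic in $z$ and $P(t,\cdot)$ has only real zeros for every real $t$, then $P(\lambda,\cdot)=\chi(M(\lambda))$ for a symmetric matrix $M$ over $\mathbb R[\lambda]$.*

The third tool is elementary.

**Lemma 6.** *Let $N$ be a nilpotent $n\times n$ matrix with $\|N\|\le A$ and $\|N^{n-1}\|\ge1/A$, where $A\ge2$. Then every Hermitian $Y$ of trace zero equals $\operatorname{Re}[X,N]$ for some $X$ with $\|X\|\le A^{Cn^2}\|Y\|$. Here $C$ is absolute.*

*Proof.* By duality it suffices to prove $\|Y\|\le A^{Cn^2}\|[Y,N]\|$. Take a unit vector $v$ with $|N^{n-1}v|\ge1/A$. Applying $N^{n-1},N^{n-2},\dots$ to $x=\sum_{k<n}c_kN^kv$ gives $\sum|c_k|\le(2A^n)^n|x|$. Thus the vectors $N^kv$ form a basis, and $Yv=f(N)v$ for some polynomial $f$. Since $(Y-f(N))N^kv=[Y,N^k]v$, we get $\|Y-f(N)\|\le A^{C'n^2}\|[Y,N]\|$. In a suitable orthonormal basis $f(N)$ is upper triangular with constant diagonal. As $Y$ is Hermitian with trace zero, the estimate follows. ∎

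## 4. Proof of Theorem 1

We start with $n=3$. The idea is as follows. The data at $K+1$ nodes almost determine two of the three coefficients of a solution, and leave $K-1$ real parameters in the third. Further nodes near the boundary then force a choice of sign at each of $K$ real points. These $K$ choices must satisfy one linear relation.

*An elementary formula.* For $r\in[-1,1]$ let $\xi_-\le\xi_0\le\xi_+$ be the zeros of $\xi^3-3\xi-2r$. Put $\Delta(r)=(\xi_+-\xi_-)/2\in[\frac32,\sqrt3]$. The function $\Delta$ is even, $\xi_0^2=4-\frac43\Delta^2$, and
$$r^2=(1-\tfrac13\Delta^2)(\tfrac43\Delta^2-1)^2.\tag{3}$$
Let $y\ge1$. Since $\xi_0+\xi_+=-\xi_-\le2$, a zero nearest to $y$ is $\xi_+$. Likewise a zero nearest to $-y$ is $\xi_-$. Moreover,
$$(\xi_+-y)^2+(\xi_-+y)^2=\tfrac43\big(\Delta(r)-\tfrac32y\big)^2+2-y^2.\tag{4}$$

*Construction of the data.* In this section we allow $a_k=0$, so we may assume that $K$ is even. Put $\lambda_j=j+i$ for $0\le j\le K$, and
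$$p=\prod_{l=1}^K(\lambda+l),\qquad\omega=\prod_{k=1}^K(\lambda-k),\qquad h=(1+\lambda^2)^{K/2},$$
$$q=\prod_{j=0}^K(\lambda-\bar\lambda_j),\qquad\Pi=q\prod_{j=0}^K(\lambda-\lambda_j).$$
For balanced $\varepsilon$ define
$$R_0=\kappa(1+\lambda^2)\omega,\qquad R_\varepsilon=R_0+\theta\,\Pi\sum_k\varepsilon_ka_k\frac{\omega}{\lambda-k}.$$
Then $\deg R_\varepsilon\le3K$. Choose a rational constant $\kappa$, and then a rational constant $\theta$, so small that $|R_0|\le h^3$ and $|R_\varepsilon|\le h^3$ on $\mathbb R$, that $|R_\varepsilon'(i)|\ge\kappa$, and that
$$\theta_k:=\theta a_k|\omega'(k)|\,\Pi(k)/h(k)^3\le1 .$$
This requires only bounds on coefficients, and no knowledge of $\varepsilon$.

For $R=R_0$ or $R=R_\varepsilon$, Hanselka's theorem gives a symmetric $M$ with
$$\chi(M)=z^3-3h^2z-2R.\tag{16}$$
As $\|M\|\le2h$ on $\mathbb R$, we have $\deg M\le K$ and $M=O(1)$. Fix an integer constant $c\ge1+\max_l2h(-l)/|p'(-l)|$ and put $s=-cp'/p$. Then
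$$F_0:=sI+\frac Mp=C_0+\sum_{l=1}^K\frac{C_l}{-l-\lambda},\qquad C_0=C_0^*,\quad C_l\ge I\ \ (l\ge1).\tag{5}$$

Define $\alpha_j\ne0$ by $p/q=\sum_j\alpha_j/(\lambda-\bar\lambda_j)$, and write $\alpha u=\sum_j\alpha_jue_j$. For matrices $Z_j$ at the nodes $\lambda_j$ we have $\mathcal P(\alpha u)=\langle\mathcal B(Z)u,u\rangle$, where
$$\mathcal B(Z)=2\operatorname{Re}\sum_j\bar\alpha_j\frac{p(\lambda_j)}{q(\lambda_j)}Z_j .$$
The map $\mathcal B$ vanishes on the values of $s$, because $p(-l)=0$. On the constant function $i$ it takes a positive rational value $g$.

Let $\sigma$ be a small parameter. Put $w_k=h(k)^2/\Pi(k)$. Choose rationals $y_k\ge1$ with $|\frac32y_k-\Delta(\theta_k)|\le\sigma$, and define $b>0$ by
$$3gb=\sum_kw_k(2-y_k^2)+\sqrt\sigma.\tag{6}$$
We prescribe the following zeros.

* At $\lambda_j$ we take $s(\lambda_j)+ib\sigma^2+\xi/p(\lambda_j)$, where $\xi$ runs over the zeros of $\xi^3-3h(\lambda_j)^2\xi-2R_0(\lambda_j)$.
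* For $\nu=(k,\pm)$, $1\le k\le K$, at the node $\mu_\nu=k\pm\sigma+i\sigma^4$ we take $i$, $i$ and
$$\zeta_\nu=s(k)\pm y_kh(k)/p(k)+i\sigma^2 .$$

All these zeros lie in $\mathbb H$; for the first group use (5) with $R=R_0$. The corresponding monic polynomials can be computed in polynomial time.

*A solution gives a balanced vector.* Suppose that matrices $Z_a$ have $\mathcal P\ge0$ and that their eigenvalues match the prescribed zeros to within $\sigma^3$. By (1) they are $O(1)$. Summing over an orthonormal basis of $\mathbb C^3$, we get
$$\sum_u\mathcal P(\alpha u)=\operatorname{tr}\mathcal B(Z)=3gb\sigma^2+O(\sigma^3).\tag{7}$$
Let $T$ be the matrix polynomial of degree at most $K$ with $T(\bar\lambda_j)=p(\bar\lambda_j)Z_j^*$. For every node $\mu_a$, including the $\lambda_j$, partial fractions give
$$\mathcal P(\alpha u,ve_a)=\frac{\langle(p(\mu_a)Z_a-T(\mu_a))u,v\rangle}{q(\mu_a)}.\tag{8}$$
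By (7) and the Cauchy–Schwarz inequality, $T(\lambda_j)=p(\lambda_j)Z_j+O(\sigma)$. Thus $T(\lambda)-T(\bar\lambda)^*$ and $\operatorname{tr}T+3cp'$ are $O(\sigma)$ at $K+1$ points, and hence as polynomials. Therefore
$$T=\tilde M-cp'I+O(\sigma),$$
where $\tilde M$ has degree at most $K$ and Hermitian coefficients of trace zero.

Write $\chi(\tilde M)=z^3-3\tilde Qz-2\tilde R$. At the $2K+2$ zeros of $\Pi$ we have $\tilde Q=h^2+O(\sigma)$ and $\tilde R=R_0+O(\sigma)$. Since $\deg\tilde Q\le2K$ and $\deg\tilde R\le3K$, it follows that
$$\tilde Q=h^2+O(\sigma),\qquad\tilde R=R_0+\Pi\rho+O(\sigma),\qquad\deg\rho\le K-2.\tag{9}$$

Take unit vectors $u_\nu$ with $Z_\nu^*u_\nu=\bar\zeta'_\nu u_\nu$, where $|\zeta'_\nu-\zeta_\nu|\le\sigma^3$. Then $\mathcal P(u_\nu e_\nu)=\sigma^{-2}(1+O(\sigma))$, while the products of different $u_\nu e_\nu$ are $O(\sigma^{-1})$. So the vectors $\sigma u_\nu e_\nu$ have Gram matrix $I+O(\sigma)$ with respect to $\mathcal P$. Apply Bessel's inequality to $\alpha u$, use (8), and sum over an orthonormal basis of vectors $u$. Together with (7) this yields
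$$\sum_{\nu=(k,\pm)}\frac{\big|(\pm y_kh(k)-\tilde M(k))u_\nu\big|^2}{\Pi(k)}\le3gb+O(\sigma).$$

Put $r_k=\tilde R(k)/\tilde Q(k)^{3/2}\in[-1,1]$. The matrix $\tilde M(k)$ is Hermitian, so each numerator is at least the squared distance from $\pm y_kh(k)$ to its spectrum. By (4), (6) and (9),
$$\tfrac43\sum_kw_k\big(\Delta(r_k)-\tfrac32y_k\big)^2\le\sqrt\sigma+O(\sigma).$$
Hence $\Delta(r_k)=\Delta(\theta_k)+O(\sigma^{1/4})$, and (3) gives $|r_k|=\theta_k+O(\sigma^{1/8})$. Since $R_0(k)=0$, there are signs $\varepsilon_k$ such that
$$\rho(k)=\theta\varepsilon_ka_k\omega'(k)+O(\sigma^{1/8}).\tag{10}$$
Now (2) gives $\sum\varepsilon_ka_k=O(\sigma^{1/8})$. This integer therefore vanishes.

*A balanced vector gives a solution.* Let $M$ and $F_0$ correspond to $R=R_\varepsilon$. The matrix $N=M(i)$ is nilpotent. Differentiating $\det M=2R_\varepsilon$ gives
$$\operatorname{tr}(N^2M'(i))=2R_\varepsilon'(i).$$
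So $\|N^2\|$ is bounded below by a constant, and Lemma 6 applies to $N$.

For $\nu=(k,\pm)$ let $\Theta_\nu$ be the orthogonal projection onto an eigenvector of $M(k)$ for its largest, respectively smallest, eigenvalue $h(k)\xi_\pm$. Put
$$\beta_\nu=(\pm y_k-\xi_\pm)\frac{h(k)}{q(k)},\qquad\Gamma=\sum_\nu|\beta_\nu|^2\Theta_\nu .$$
Since $|R_\varepsilon(k)|/h(k)^3=\theta_k$, formulas (4) and (6) give $\operatorname{tr}\Gamma=3gb-\sqrt\sigma+O(\sigma^2)$. Define
$$Z_0=e^{\sigma^2X}F_0(i)e^{-\sigma^2X}+ib\sigma^2I,\qquad Z_j=F_0(\lambda_j)+ib\sigma^2I\quad(1\le j\le K),$$
$$Z_\nu=\zeta_\nu\Theta_\nu+i(I-\Theta_\nu).$$
These matrices have exactly the prescribed spectra, for any $X$. Let $E_a=Z_a-F_0(\mu_a)$. By Lemma 6 we can choose $X=O(1)$ so that
$$\mathcal B(E)=\sigma^2\big(\Gamma+\tfrac13\sqrt\sigma\,I\big)+O(\sigma^4).\tag{11}$$

It remains to prove that the Pick form is positive definite. Write an arbitrary family $v$ as
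$$v_j=\sigma^{-1}\alpha_ju+v_j',\quad v_0'=0,\qquad v_\nu=\sigma x_\nu+\sigma^2x_\nu',$$
where $\Theta_\nu x_\nu=x_\nu$ and $\Theta_\nu x_\nu'=0$. Put $S=|u|^2+|v'|^2+|x|^2+|x'|^2$.

By (5), the Pick form of $F_0$ is at least $\sum_l\big|\sum_av_a/(-l-\bar\mu_a)\big|^2$. Here $u$ drops out, and the $K\times K$ Cauchy matrix acting on $v'$ is invertible. So this form is at least $c_0|v'|^2-O(\sigma)S$ for a constant $c_0$.

For the Pick form of the $E_a$ we use
$$E_j=O(\sigma^2),\qquad E_\nu=O(1),\qquad\operatorname{Im}E_\nu=\sigma^2\Theta_\nu+(I-\Theta_\nu)+O(\sigma^4),$$
$$E_\nu^*\Theta_\nu=(\pm y_k-\xi_\pm)\frac{h(k)}{p(k)}\Theta_\nu+O(\sigma).$$
Up to errors $O(\sigma)S$, its terms are as follows.

* The pairs of nodes $\lambda_j,\lambda_l$ contribute $\langle\Gamma u,u\rangle+\frac13\sqrt\sigma|u|^2$, by (11).
* The mixed pairs $\lambda_j,\mu_\nu$ contribute $2\operatorname{Re}\sum_\nu\beta_\nu\langle u,x_\nu\rangle$.
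* The diagonal pairs $\mu_\nu,\mu_\nu$ contribute $|x|^2+|x'|^2$.
* The remaining pairs contribute only to the error, since different $\mu_\nu$ are at least $2\sigma$ apart.

Adding up, we obtain
$$\mathcal P(v)\ge c_0|v'|^2+\tfrac13\sqrt\sigma|u|^2+\sum_\nu|\beta_\nu\Theta_\nu u+x_\nu|^2+|x'|^2-O(\sigma)S .$$
The positive terms are at least a constant times $\sqrt\sigma\,S$. Hence $\mathcal P$ is positive definite and the data are solvable.

*End of the proof.* Transfer the data to the disc and take $\gamma=\sigma^{12}$. An error $\gamma$ in the coefficients moves the zeros by $O(\sigma^4)$, in the disc and also in $\mathbb H$. So $\gamma$-solvability gives matrices as in the first half of the proof. This settles the case $n=3$.

Let $n>3$, and let $(\lambda_j,P_j)$ and $\gamma$ be the disc data just constructed. Take a further small parameter $\tau$ and the data $P_j(z)(z-1+\tau)^{n-3}$. They are solvable if the $P_j$ are.

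Suppose that they are $\tau$-solvable, and take $F$ from Lemma 5. Then $F(\lambda_1)$ has $n-3$ eigenvalues equal to $1+O(\tau^{1/n})$. A triangular form gives $n-3$ orthonormal vectors $u$ with
$$\operatorname{Re}\langle(I-F(\lambda_1))u,u\rangle=O(\tau^{1/n}).$$
By Harnack's inequality the same holds at all nodes. For a contraction $F$, both $|(I-F)u|^2$ and $|(I-F^*)u|^2$ are at most $2\operatorname{Re}\langle(I-F)u,u\rangle$. Thus
$$F(\lambda_j)=I\oplus F_1(\lambda_j)+O(\tau^{1/(2n)}),$$
where $F_1$ is the compression of $F$ to the orthogonal complement of these vectors. Consequently $\chi((1-\tau)F_1)$ shows that the $P_j$ are $\gamma$-solvable. ∎

*Proof of Corollary 4.* Take all $a_k=1$. Fix $\mu\in\mathbb H$ such that the numbers $R_\varepsilon(\mu)$ are distinct for the $\binom K{K/2}$ balanced vectors $\varepsilon$, and let $\sigma\to0$.

Let $\varphi$ be a solution and let $F$ be its matrix lift on $\mathbb H$. Apply (8) with $\mu$ as an additional node. Harnack's inequality bounds $\operatorname{Im}F(\mu)$, so $p(\mu)F(\mu)=T(\mu)+O(\sigma)$. By (9) and (10), $\varphi(\mu)$ is within $o(1)$ of the polynomial $\chi(F_0(\mu))$ given by (16) and (5) for some balanced $\varepsilon$. These polynomials are distinct and do not depend on $\sigma$.

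Every balanced $\varepsilon$ occurs, because the solution constructed from it has $T=pF_0+O(\sigma^2)$. Since $\varphi\mapsto\varphi(\mu)$ is continuous, the claim follows. ∎

**Remark.** Theorem 1 identifies the complexity of the approximate problem. If the data are solvable, round the matrices $(1-t)F(\lambda_j)$ from Lemma 5, with $t$ small. This gives rational matrices of polynomial length that satisfy Pick's condition strictly and certify $\gamma$-solvability. So for fixed $n\ge3$, distinguishing solvable data from data that are not $\gamma$-solvable is an NP-complete promise problem.

## 5. Proof of Theorem 2

With only two nodes available, the role of the boundary nodes is taken over by additional eigenvalues near the real axis. We use three small parameters $\eta,\delta,m$, fixed in this order. Put $d=K+2$ and $n=d+2K$.

*Coordinates for two nodes.* Let $\lambda_1=i$ and $\lambda_2=i\eta$, and put
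$$\Pi=(\lambda^2+1)(\lambda^2+\eta^2),\qquad\psi=\lambda(\lambda^2+1+\eta^2).$$
Every pair of matrices can be written uniquely as
$$Z_j=A+\lambda_jB+\lambda_j^2C+\psi(\lambda_j)D$$
with $A,B,C,D$ Hermitian. Explicitly,
$$Z_1=A-C+i(B+\eta^2D),\qquad Z_2=A-\eta^2C+i\eta(B+D).$$
With $x=i(\eta v_1+v_2)$ and $y=v_1+v_2$, a direct computation gives
$$\mathcal P(v)=\langle Dx,x\rangle+2\operatorname{Re}\langle Cx,y\rangle+\langle By,y\rangle.\tag{12}$$
For a function $f$, we write $B(f),C(f),D(f)$ for the coordinates of its pair of values. For real $t$,
$$f=\frac1{t-\lambda}\quad\text{has}\quad(D,C,B)=\frac{(1,t,t^2)}{\Pi(t)}.\tag{13}$$

*Construction of the data.* Let $Q=1+\lambda^2$, let $T_d$ be the Chebyshev polynomial, and put
$$P_0(\lambda,z)=2^{1-d}\Big(Q^{d/2}\,T_d\Big(\frac{z-2\lambda}{\sqrt Q}\Big)-\frac Q2\Big).$$
This is a rational polynomial of total degree $d$, monic in $z$. For real $\lambda$, its values at the points $z=2\lambda+\sqrt Q\cos(\pi l/d)$, $0\le l\le d$, alternate in sign and have modulus at least $2^{-d}Q^{d/2}$.

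The same signs occur for $P=P_0+\Pi(\lambda)\rho(z)/\eta^2$ whenever $\rho$ is real, $\deg\rho\le d-4$ and $\rho=O(\delta)$. So the zeros of $P(\lambda,\cdot)$ are real and satisfy $|z-2\lambda|\le\sqrt Q$. Hanselka's theorem gives a matrix polynomial, of degree one by this bound, such that
$$P(\lambda,\cdot)=\chi(A_0+\lambda B_0),\qquad\|A_0\|\le1,\quad I\le B_0\le3I.\tag{14}$$

The zeros of $P_0(0,\cdot)$ are the $d$ simple solutions of $T_d(z)=1/2$. Select $K$ of them, $\xi_1,\dots,\xi_K$, and write $P_0(0,z)=\omega(z)\kappa(z)$ with $\omega=\prod(z-\xi_k)$. For $\nu=(k,\pm)$ choose a rational $x_\nu$ within $\delta^2$ of $\xi_k\pm\delta a_k/\kappa(\xi_k)$. Put
$$X=\operatorname{diag}(x_\nu),\qquad w(\lambda)=\delta^3\lambda+\psi(\lambda),\qquad\tau=(K-\tfrac12)/d .$$
At $\lambda_j$ we prescribe the polynomial
$$P_0\big(\lambda_j,\,z+m\tau\psi(\lambda_j)\big)\prod_\nu\big(z-x_\nu-mw(\lambda_j)\big).$$
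Its zeros lie in $\mathbb H$, by (14) with $\rho=0$. Any pair of matrices with these characteristic polynomials satisfies
$$\operatorname{tr}D=m(2K-d\tau)=m(K+\tfrac12).\tag{15}$$

We need the following form of second order perturbation theory.

**Lemma 7.** *Let*
$$Z=\begin{pmatrix}W&\sqrt m\,c\\ \sqrt m\,c'&X+mg\end{pmatrix},$$
*where $W,c,c',g$ and all $(x_\nu-W)^{-1}$ are $O(1)$. Then $Z$ has exactly one eigenvalue near each $x_\nu$, namely*
$$z_\nu=x_\nu+m\big(g_{\nu\nu}+c'_\nu(x_\nu-W)^{-1}c_\nu\big)+O(m^{3/2}).$$
*Here $c_\nu$ is a column of $c$ and $c'_\nu$ is a row of $c'$. Moreover, $U^{-1}ZU=(W+O(m))\oplus\operatorname{diag}(z_\nu)$ for some $U=I+O(\sqrt m)$.*

*Proof.* On circles of constant radius around the $x_\nu$, the Riesz projections of $Z$ and of $W\oplus X$ differ by $O(\sqrt m)$. This gives $U$, which we normalize so that its upper left block is $I$. The upper left block of $U^{-1}ZU$ is then $W+\sqrt m\,cU_{21}=W+O(m)$. The formula for $z_\nu$ follows by expanding
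$$\det\big(z_\nu-X-mg-mc'(z_\nu-W)^{-1}c\big)=0.\qquad∎$$

*A solution gives a balanced vector.* Let $Z_1,Z_2$ have the prescribed spectra and satisfy $\mathcal P\ge0$. Then $B,D\ge0$. By (1), (12) and (15), we have $D=O(m)$ and $C=O(\sqrt m)$, while $A$ and $B$ are bounded by a constant independent of $\eta$ and $\delta$.

Put $Z_1$ in triangular form, with the eigenvalues $x_\nu+mw(\lambda_1)$ last. Then $B_{\nu\nu}=O(m)$. By (12), the last $2K$ rows of $C$ are $O(m)$. In a triangular matrix, corresponding off-diagonal entries of the real and imaginary parts have equal moduli. Using also $B\ge0$, we obtain
$$A=\begin{pmatrix}A_0&\sqrt m\,c\\ \sqrt m\,c^*&X+mA_1\end{pmatrix},\qquad B=\begin{pmatrix}B_0&\sqrt m\,b\\ \sqrt m\,b^*&mB_1\end{pmatrix},$$
and the lower right blocks of $C$ and $D$ are $mC_1$ and $mD_1$. Here $c,b,A_1,B_1,C_1,D_1$ are $O(1)$.

Let $P(\lambda,\cdot)=\chi(A_0+\lambda B_0)$. Comparing characteristic polynomials gives $P(\lambda_j,\cdot)=P_0(\lambda_j,\cdot)+O(\sqrt m)$. In particular, $(x_\nu-A_0-\lambda_jB_0)^{-1}=O(1)$ by Cramer's rule. Dividing $P-P_0$ by $\Pi(\lambda)$ and setting $\lambda=0$, we get
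$$\chi(A_0)=P_0(0,\cdot)+\rho+O(\sqrt m),\qquad\deg\rho\le d-4=K-2.\tag{17}$$
The coefficients of $\rho$ are at most $\Pi(0)=\eta^2$ times a constant independent of $\eta$ and $\delta$. We fix $\eta$ so small that $A_0$ must have exactly one eigenvalue near each zero of $P_0(0,\cdot)$.

Put $g=A_1+\lambda B_1+\lambda^2C_1+\psi D_1$ and
$$S_\nu(\lambda)=g_{\nu\nu}(\lambda)+(c_\nu^*+\lambda b_\nu^*)(x_\nu-A_0-\lambda B_0)^{-1}(c_\nu+\lambda b_\nu).$$
Lemma 7 gives $S_\nu(\lambda_j)=w(\lambda_j)+O(\sqrt m)$. Therefore $D(S_\nu)=1+O(\sqrt m)$ and $B(S_\nu)=\delta^3+O(\sqrt m)$.

Suppose that the distance $\ell_\nu$ from $x_\nu$ to the spectrum of $A_0$ is positive. We claim that
$$(D_1)_{\nu\nu}\ge D(S_\nu)-\|B_0\|^2\ell_\nu^{-2}B(S_\nu).\tag{18}$$
By continuity we may assume $B_0>0$. Let $t_l$ be the eigenvalues of $B_0^{-1/2}(x_\nu-A_0)B_0^{-1/2}$, so that $|t_l|\ge\ell_\nu/\|B_0\|$. Diagonalizing, we find
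$$S_\nu-g_{\nu\nu}=\text{real constant}-\lambda\,b_\nu^*B_0^{-1}b_\nu+\sum_l\frac{s_l}{t_l-\lambda},\qquad s_l\ge0 .$$
Since $B\ge0$, we have $b_\nu^*B_0^{-1}b_\nu\le(B_1)_{\nu\nu}$. Hence (13) gives
$$D(S_\nu)=(D_1)_{\nu\nu}+\sum_l\frac{s_l}{\Pi(t_l)},\qquad B(S_\nu)\ge\sum_l\frac{s_lt_l^2}{\Pi(t_l)},$$
which proves (18).

If $\ell_\nu>\delta^{5/4}$, then (18) yields $(D_1)_{\nu\nu}\ge1-O(\delta^{1/2})$. By (15) this can happen for at most $K$ of the $2K$ indices $\nu$. On the other hand, the single eigenvalue of $A_0$ near $\xi_k$ cannot lie within $\delta^{5/4}$ of both $x_{k,+}$ and $x_{k,-}$. So there are signs $\varepsilon_k$ such that $A_0$ has the eigenvalues
$$z_k=\xi_k+\delta\varepsilon_ka_k/\kappa(\xi_k)+O(\delta^{5/4}),\qquad1\le k\le K .$$
By (17), $\rho(z_k)=-\delta\varepsilon_ka_k\omega'(\xi_k)+O(\delta^{5/4})$. Applying (2) at the points $z_k$ gives $\sum\varepsilon_ka_k=O(\delta^{1/4})$. Thus $\varepsilon$ is balanced.

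*A balanced vector gives a solution.* Put
$$\rho=-\delta\sum_k\varepsilon_ka_k\frac{\omega}{z-\xi_k},$$
which has degree at most $K-2$. Take $A_0,B_0$ from (14), and let $W_j=A_0+\lambda_jB_0$.

Since $P(i,z)=(z-2i)^d$, the matrix $N=W_1-2iI$ is nilpotent. The derivative of $P(\lambda,2\lambda)$ at $i$ equals $-2^{1-d}i+O(\delta)$, and it also equals $\operatorname{tr}(N^{d-1}(2I-B_0))$. So Lemma 6 applies to $N$.

We now choose columns $c_\nu$ and pairs of values $g_\nu(\lambda_j)$. For $\nu=(k,-\varepsilon_k)$ let $c_\nu=0$ and $g_\nu=w$.

For $\nu=(k,\varepsilon_k)$, the polynomial $\chi(A_0)=P_0(0,\cdot)+\rho$ has a zero within $O(\delta^2)$ of $x_\nu$. So $B_0^{-1/2}(x_\nu-A_0)B_0^{-1/2}$ has a unit eigenvector $v$ with eigenvalue $t=O(\delta^2)$. With $\vartheta=1/(4K)$, put
$$c_\nu=\sqrt{(1-\vartheta)\Pi(t)}\,B_0^{1/2}v,\qquad g_\nu=w-\frac{(1-\vartheta)\Pi(t)}{t-\lambda}.$$
By (13), the coordinates $(D,C,B)$ of this $g_\nu$ are $(\vartheta,\,O(\delta^2),\,\delta^3+O(\delta^4))$.

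In both cases the form (12) of $g_\nu$ is positive definite, with smallest eigenvalue bounded below by a constant. Moreover,
$$g_\nu+c_\nu^*(x_\nu-A_0-\lambda B_0)^{-1}c_\nu=w,\qquad\sum_\nu D(g_\nu)=K+\tfrac14 .$$

Apply Lemma 7 to
$$Z_j^0=\begin{pmatrix}W_j&\sqrt m\,c\\ \sqrt m\,c^*&X+m\operatorname{diag}(g_\nu(\lambda_j))\end{pmatrix}.$$
It gives $U_j=I+O(\sqrt m)$ and $H_j=O(1)$ with
$$U_j^{-1}Z_j^0U_j=(W_j+mH_j)\oplus(X+mw(\lambda_j)I)+O(m^{3/2}).$$
For a matrix $Y=O(1)$ to be chosen, define
$$W_1'=e^{mY}W_1e^{-mY}-m\tau\psi(\lambda_1)I,\qquad W_2'=W_2-m\tau\psi(\lambda_2)I,$$
$$Z_j=U_j\big(W_j'\oplus(X+mw(\lambda_j)I)\big)U_j^{-1}.$$
The $Z_j$ have exactly the prescribed characteristic polynomials, and
$$Z_j=Z_j^0+m(E_j\oplus0)+O(m^{3/2}),\qquad E_j=\frac{W_j'-W_j}m-H_j=O(1).$$

The coordinate $D(E)$ depends on $Y$ through the term $-(1-\eta^2)^{-1}\operatorname{Im}[Y,N]$, up to $O(m)$. By Lemma 6 we can choose $Y$ so that $D(E)$ is scalar up to $O(m)$. Then (15) forces $D(E)=I/(4d)+O(\sqrt m)$.

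The off-diagonal blocks of $Z_j^0$ contribute only to the coordinate $A$. So, up to $O(m^{3/2})$, the form (12) of $(Z_1,Z_2)$ is the direct sum of
$$\begin{pmatrix}\frac m{4d}I&O(m)\\O(m)&B_0+O(m)\end{pmatrix}$$
and of $m$ times the forms of the $g_\nu$. It is therefore positive definite, with smallest eigenvalue at least a constant times $m$.

*End of the proof.* Transfer the two polynomials to $G_n$. The pseudohyperbolic distance between the nodes is $r=(1-\eta)/(1+\eta)$. If no balanced vector exists, the data are not solvable, so $\tanh\tilde k_{G_n}(P_1,P_2)\ge r$. If one exists, the Pick form just constructed remains positive when the node $i\eta$ is replaced by $i(\eta+m^2)$. Hence $\tanh\tilde k_{G_n}(P_1,P_2)\le r-m^2/2$. ∎

**Remark.** Some growing parameter is necessary in both theorems. By Lemma 5 and Pick's theorem, solvability is an existential statement about $2Nn^2$ real variables, so it is decidable in polynomial time when $n$ and $N$ are both fixed. Our gaps $\gamma$ are exponentially small, and the theorems do not exclude algorithms whose running time is polynomial in $1/\gamma$.

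Two natural cases are not decided here. One is the Lempert function of $G_n$ with one point at the origin, the case singled out in [Pfl-Zwo]. The other is interpolation in $G_2$ with many nodes. For $n=2$ the free coefficient in (9) is absent, and $G_2$, unlike $G_n$ for $n\ge3$, is $\mathbb C$-convex [Nik-Pfl-Zwo 2]. Thus $2\times2$ is the only non-scalar size for which a polynomial-time criterion remains possible if P $\ne$ NP.
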